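\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{Correction terms of lens spaces count inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jabuka, Robins and Wang proved that the Heegaard Floer correction terms of lens spaces satisfy $d(L(p,q),n)=2s(q,p;n)+s(q,p)-\frac1{2p}$. We give a short combinatorial proof. Multiplied by $2p$, each side is the number of increasing pairs minus the number of decreasing pairs in the permutation $k\mapsto n+kq \bmod p$. The only input is the Ozsv\'ath--Szab\'o recursion. No reciprocity law for Dedekind or Dedekind--Rademacher sums is used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ and $q$ are coprime positive integers and $n$ is an integer. Put $B(x)=x-\lfloor x\rfloor-\frac12$. Let $\saw{x}=B(x)$ for $x\notin\mathbb Z$ and $\saw{x}=0$ for $x\in\mathbb Z$. The Dedekind--Rademacher sum and the Dedekind sum are
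\[
s(q,p;n)=\sum_{k=0}^{p-1}B\Bigl(\frac kp\Bigr)B\Bigl(\frac{n+kq}p\Bigr),
\qquad
s(q,p)=\sum_{k=0}^{p-1}\saw{k/p}\,\saw{kq/p}.
\]

We orient $L(p,q)$ and label its spin$^c$ structures as in \cite{JRW}. (Several of our references use the opposite orientation, which changes the sign of $d$.) The correction term $d(L(p,q),n)$ depends on $q$ and $n$ only modulo $p$, and it vanishes when $p=1$. Ozsv\'ath and Szab\'o \cite[Proposition~4.8]{OS} proved that
\begin{equation}\label{OS}
d(L(p,q),n)+d(L(q,p),n)=\frac{(p+q-1-2n)^2-pq}{4pq}
\end{equation}
for $0\le n<p+q$. They state this for $p>q$. It is symmetric in $p$ and $q$, and it reads $0=0$ when $p=q=1$, so it holds for all coprime $p,q>0$. These facts are also the topological input of \cite{JRW}, and they are all that we assume.

\begin{theorem}[Jabuka--Robins--Wang \cite{JRW}]\label{main}
For all coprime positive integers $p,q$ and all integers $n$,
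\[
d(L(p,q),n)=2s(q,p;n)+s(q,p)-\frac1{2p}.
\]
\end{theorem}

\subsection*{Previous proofs}
The proof in \cite{JRW} starts from Knuth's reciprocity law for generalized Dedekind sums \cite{Knuth}. A three-case computation with floor functions turns it into a reciprocity law for $s(q,p;n)$. Together with Dedekind's reciprocity law \cite{RG}, this shows that the right side of Theorem~\ref{main} satisfies \eqref{OS}. Related closed formulas had been found by N\'emethi \cite{Nemethi} and Tange \cite{Tange}. Tange's formula can be rearranged into Theorem~\ref{main}, but it already contains the evaluation of $d$ by Dedekind sums.

The shortest derivation from \eqref{OS} that I can assemble from the literature uses the identities
\begin{gather}
d(L(p,q),n+q)-d(L(p,q),n)=\frac{2n+1-p}{p}\qquad(0\le n<p),\label{LL}\\
\frac1p\sum_{n=0}^{p-1}d(L(p,q),n)=s(q,p).\label{Ras}
\end{gather}
The first is due to Lee and Lipshitz \cite[Corollary~5.2]{LL} (see also \cite{DW}), and the second to Rasmussen \cite[Lemma~2.2]{Ras}. One then checks that the right side of Theorem~\ref{main} has the same differences and the same mean. This route avoids Knuth's law but still needs Dedekind's. Indeed, Rasmussen proves \eqref{Ras} by averaging \eqref{OS}, evaluating a double sum of squares, comparing the result with Dedekind reciprocity, and running Euclid's algorithm.

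\subsection*{What is new}
For a finite sequence $w=(a_0,a_1,\dots)$ of distinct integers, let
\[
K(w)=\sum_{i<j}\sgn(a_j-a_i).
\]
This is the number of increasing pairs minus the number of inversions. Let $w(p,q,n)$ be the sequence
\[
n,\ n+q,\ \dots,\ n+(p-1)q,
\]
with each entry reduced modulo $p$ into $\{0,\dots,p-1\}$. It is a permutation of that set. Write $K(p,q,n)=K(w(p,q,n))$.

\begin{theorem}\label{inv}
For all coprime positive integers $p,q$ and all integers $n$,
\[
2p\,d(L(p,q),n)=K(p,q,n).
\]
Equivalently, $d(L(p,q),n)=\frac{p-1}4-\frac Ip$, where $I$ is the number of inversions of $w(p,q,n)$.
\end{theorem}

We prove Theorem~\ref{inv} by splitting a permutation into its small and its large entries. Theorem~\ref{main} then follows on writing $\frac12\sgn x=x-\saw{x}$ in the definition of $K$. To my knowledge, Theorem~\ref{inv} and this proof of Theorem~\ref{main} are new.

The proof neither cites nor reproves along the way Knuth's law, Dedekind's law or the mean value \eqref{Ras}. It evaluates no sum of squares and has no case analysis on $n$. The sums $s(q,p;n)$ and $s(q,p)$ enter only in the last line, through their definitions.

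Some of the ideas are classical. Inversions of $k\mapsto kq\bmod p$ go back to Zolotarev. Meyer \cite{Meyer} expressed their number by $s(q,p)$, and Sali\'e gave the corresponding reciprocity law; see \cite{RG,Tsu}. Our last step extends Meyer's formula from $n=0$ to all $n$, and \eqref{sign} below is a sawtooth form of the floor identity he used (see \cite{Pan}). The splitting in the Lemma is the familiar fact that a rotation induces a rotation on each of the two intervals it exchanges.

\section{The proof}

\begin{lemma}
If $0\le n<p+q$, then
\begin{equation}\label{rec}
K(p+q,q,n)=K(p,q,n)-K(q,p,n)+(p+q-1-2n).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=w(p+q,q,n)$, whose first entry is $n$. Call an entry \emph{small} if it is less than $p$, and \emph{large} otherwise. Addition of $q$ modulo $p+q$ sends a small entry $a$ to $a+q$ and a large entry $a$ to $a-p$. So as we read $w$, the residue modulo $p$ changes only when we leave a small entry, and the residue modulo $q$ changes only when we leave a large one. Hence:
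\begin{itemize}
\item The small entries are, in order, congruent to $n,n+q,\dots,n+(p-1)q$ modulo $p$. They form $w(p,q,n)$.
\item The large entries are, in order, congruent to $n,n-p,\dots,n-(q-1)p$ modulo $q$. After we subtract $p$ from each, they lie in $[0,q)$ and are congruent to $n+(q-1)p,\dots,n+p,n$. They form $w(q,p,n)$ read backwards.
\end{itemize}
Therefore $K(w)=K(p,q,n)-K(q,p,n)+X$, where $X$ is the contribution of the pairs with one small and one large entry.

To find $X$, move the first entry of $w$ to the end and call the result $w'$. This entry passes $p+q-1-n$ greater entries and $n$ lesser ones, so
\[
K(w)-K(w')=2(p+q-1-2n).
\]
But $w'$ is also obtained by adding $q$ modulo $p+q$ to every entry of $w$. This translates $[0,p)$ to $[q,p+q)$ and $[p,p+q)$ to $[0,q)$, so it changes the signs of exactly the pairs counted in $X$. Thus $K(w)-K(w')=2X$, and $X=p+q-1-2n$.
\end{proof}

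\begin{proof}[Proof of Theorem~\ref{inv}]
Put $D(p,q,n)=2p\,d(L(p,q),n)$. Let $0\le n<p+q$ and $m=p+q-1-2n$. Since $D(q,p+q,n)=D(q,p,n)$, equation \eqref{OS} for the pairs $(p+q,q)$ and $(p,q)$ reads
\begin{align*}
qD(p+q,q,n)+(p+q)D(q,p,n)&=\tfrac12\bigl((m+q)^2-(p+q)q\bigr),\\
qD(p,q,n)+pD(q,p,n)&=\tfrac12\bigl(m^2-pq\bigr).
\end{align*}
The right sides differ by $qm$. Subtracting and dividing by $q$ shows that $D$ also satisfies \eqref{rec}.

Now $D(N,q,n)=K(N,q,n)$ follows by induction on $N$. Both sides vanish for $N=1$. For $N>1$, both depend on $q$ and $n$ only modulo $N$, so we may assume $0<q<N$ and $0\le n<N$. Then \eqref{rec} with $p=N-q$ reduces the claim to the smaller first arguments $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $w(p,q,n)=(a_0,\dots,a_{p-1})$. For $0\le k<p$ put
\[
b_k=B\Bigl(\frac{n+kq}p\Bigr)=\frac{a_k}p-\frac12,\qquad c_k=\saw{kq/p}.
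\]
Then $\sum b_k=-\frac12$, because the $a_k$ run through $0,\dots,p-1$. Also $\sum c_k=0$, because $c_0=0$ and $c_{p-k}=-c_k$ for $0<k<p$.

For $|x|<1$ we have $\frac12\sgn x=x-\saw{x}$. For $i<j$, take $x=(a_j-a_i)/p$, which is congruent to $(j-i)q/p$ modulo $1$. This gives
\begin{equation}\label{sign}
\tfrac12\sgn(a_j-a_i)=b_j-b_i-c_{j-i}.
\end{equation}
Sum over all $i<j$. Each $b_k$ occurs $k$ times with a plus sign and $p-1-k$ times with a minus sign. Each $c_k$ with $k\ge1$ is subtracted $p-k$ times. Dividing by $p$ and using Theorem~\ref{inv}, we get
\begin{align*}
d(L(p,q),n)
&=\sum_{k=0}^{p-1}\frac{2k+1-p}{p}\,b_k+\sum_{k=1}^{p-1}\frac{k-p}{p}\,c_k\\
&=\sum_{k=0}^{p-1}\Bigl(2B(k/p)+\frac1p\Bigr)b_k
 +\sum_{k=1}^{p-1}\Bigl(\saw{k/p}-\frac12\Bigr)c_k\\
&=2s(q,p;n)-\frac1{2p}+s(q,p).\qedhere
\end{align*}
\end{proof}

\section{An example and some consequences}

Nothing in this section is needed for the proof.

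\subsection*{Example}
Take $(p,q,n)=(4,3,1)$ in the Lemma. With the large entries in bold,
\[
w(7,3,1)=(1,\mathbf 4,0,3,\mathbf 6,2,\mathbf 5).
\]
The small entries form $w(4,3,1)=(1,0,3,2)$, which has $K=2$. The large entries, lowered by $4$ and reversed, form $w(3,4,1)=(1,2,0)$, which has $K=-1$. So $K(7,3,1)=2+1+4=7$. This agrees with a direct count of $14$ increasing pairs and $7$ inversions. Hence $d(L(7,3),1)=\frac12$.

\subsection*{Integrality and size}
Theorem~\ref{inv} writes $2p\,d(L(p,q),n)$ as a sum of $\binom p2$ signs. It is therefore an integer, which is \cite[Lemma~2.2]{JRW}. Moreover, this integer has the parity of $\binom p2$, and $|d(L(p,q),n)|\le\frac{p-1}4$.

\subsection*{Reciprocity}
The reciprocity laws used in \cite{JRW} now become consequences. Since $s(q,p;0)=s(q,p)+\frac14$, Theorem~\ref{main} gives $d(L(p,q),0)=3s(q,p)+\frac12-\frac1{2p}$. So \eqref{OS} at $n=0$ yields Dedekind's law
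\[
s(q,p)+s(p,q)=\frac{p^2+q^2+1}{12pq}-\frac14 .
\]
Substituting this and Theorem~\ref{main} into \eqref{OS} gives
\[
s(q,p;n)+s(p,q;n)=\frac{p^2+q^2+1}{12pq}+\frac14-\frac{n(p+q-1-n)}{2pq}
\]
for $0\le n<p+q$. For $q<p$ and $n<p$ this is \cite[Lemma~2.1]{JRW}.

\end{document}
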